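\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\rup}[1]{\lceil{#1}\rceil}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Log-plurigenera and square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem on the flatness of
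log-pluricanonical sheaves. It avoids the minimal model program, and it also
works when the generic fibers are not normal.
\end{abstract}

\maketitle

Let $f:(X,\Delta)\to S$ be a locally stable morphism. If $m(K_{X/S}+\Delta)$ is
Cartier, then it defines a line bundle, which restricts to the expected line
bundle on each fiber. For other values of $m$ one has to round down. The
resulting divisor is often not even $\QQ$-Cartier, and its local sections on a
fiber need not extend to $X$. Koll\'ar proved that this does not happen when the
coefficients of $\Delta$ are at least $\frac12$.

\begin{thm}[{\cite[Thm.1]{Kol18a}}]\label{main.thm}
Let $f:(X,\Delta)\to S$ be a locally stable morphism, where $S$ is reduced and
defined over a field of characteristic $0$. Suppose that the generic fibers are
normal and all coefficients of $\Delta$ lie in $[\frac12,1]$. Then
$$
\omega_{X/S}^{[m]}\bigl(\rdown{m\Delta}\bigr)
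$$
is flat over $S$ and commutes with arbitrary base change, for each $m\in\ZZ$.
\end{thm}

{\it Convention \ref{main.thm}.1.} Rounding down and base change have the same
meaning as in \cite[13--14]{Kol18a}. They are recalled in
Definition~\ref{ls.defn}.
\medskip

The only earlier proof that I know of is the original one. It makes
$mK_X+\rdown{m\Delta}$ $\QQ$-Cartier on a small modification, whose existence
rests on dlt models and on the log canonical closures of \cite{HX13}. It then
applies the depth theorems of \cite{Ale08, Kol11} and a vanishing theorem, and
analyzes the divisors that the modification extracts from a fiber. General bases
are handled by the theory of hulls and husks \cite{Kol08}.

The proof given here rests on two observations about a section $s$ on a fiber
of a one-parameter family.
\begin{itemize}
\item All high powers of $s$ lift to $X$, whatever the coefficients are.
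\item If $s^2$ lifts then so does $s$, because $\rdown{2x}\leq 2\rdown{x}+1$.
\end{itemize}
The second one needs only a log resolution and one application of the standard
torsion-freeness theorem. Since small modifications are not used, the normality
assumption can be dropped as well.

Section~\ref{var.sec} contains the stronger statement and an outline of the
method. In Section~\ref{bc.sec} we reduce to families over curves, and
Section~\ref{pf.sec} completes the proof of Theorem~\ref{main.thm}. The changes
needed for non-normal generic fibers are in Section~\ref{slc.sec}, and
Section~\ref{ex.sec} has an example.

\section{Variants and method}\label{var.sec}

The following includes \cite[Thms.1 and 6]{Kol18a} and, for these two theorems,
answers \cite[Question 8]{Kol18a}. With non-normal generic fibers it was known
for families of surfaces and for standard coefficients \cite{Kol18b}.

\begin{thm}\label{D.thm}
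Let $f:(X,\Delta=\sum a_iD_i)\to S$ be a locally stable morphism, where $S$ is
reduced and defined over a field of characteristic $0$. Suppose that
$\frac12\leq a_i\leq 1$ for every $i$, and let $D$ be the sum of some of the
$D_i$ with $a_i=1$. Then
$\omega_{X/S}^{[m]}\bigl(\rdown{m\Delta}-D\bigr)$
is flat over $S$ and commutes with arbitrary base change, for each $m\in\ZZ$.
\end{thm}

As in \cite{Kol18a}, the main case is when the base is a curve.

\begin{prop}\label{curve.prop}
In the setting of Theorem~\ref{D.thm}, suppose that $S$ is a smooth curve over a
field, and let $H\subset X$ be a closed fiber. Then the restriction map
$$
\omega_{X/S}^{[m]}\bigl(\rdown{m\Delta}-D\bigr)\to
\omega_{H}^{[m]}\bigl(\rdown{m\Delta}|_H-D|_H\bigr)
\qtq{is surjective.}
$$
\end{prop}

\begin{say}[Outline and sources]\label{method.say}
Take $D=0$ and write $L:=m(K_X+\Delta)=B+\Theta$, where $B=\rdown{L}$. Locally
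on $X$ we have
$$
B-H\sim_{\RR} K_X+\Delta-\Theta.
$$
A vanishing theorem would be available if $\Delta-\Theta$ were effective, but in
general it is not. Suppose, however, that $s$ is a section of $B|_H$ whose
square lifts to a section $\sigma$ of $\rdown{2L}$. Then $G:=L+\frac12(\sigma)$
is effective and $\RR$-Cartier, and the coefficients of $\Theta-G$ are at most
$\frac12$. Thus $\Delta-\Theta+G$ is effective. Adding $G$ makes the
singularities worse, so we can only hope to lift sections that vanish as much as
$G$ does. But $s$ is such a section, since $s^2=\sigma|_H$.

Several ingredients are borrowed. Using a fraction of the divisor of an already
extended section as a boundary is familiar from the work on invariance of
plurigenera \cite{Siu98, Pau07}. The lifting step is that of the
Koll\'ar--Shokurov connectedness theorem \cite[5.48]{KM98}, in the log canonical
form developed in \cite{Amb03, Fuj11}. Lemma~\ref{cartier.lem} is a known
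statement of Grothendieck--Lefschetz type, cf.\ \cite[Chap.2]{Kol23}.
Lemma~\ref{coker.lem} is due to Lee and Nakayama \cite[Prop.3.7]{LN18}, and
Lemma~\ref{rees.lem} is a form of the valuative criterion of flatness
\cite[11.8.1]{EGA4}. Proofs of these three lemmas are included.

What seems to be new is the descent from $s^2$ to $s$ in Lemma~\ref{root.lem}.
It is modeled on the weak normality of Frobenius split schemes
\cite[Sec.1.2]{BK05}. A link between the bound $\frac12$ and seminormality
appears in \cite{Kol14}.
\end{say}

\section{Comments on base change}\label{bc.sec}

\begin{defn}\label{ls.defn}
Let $S$ be a reduced Noetherian scheme over $\QQ$. Following
\cite[13.5]{Kol18a}, a boundary comes with a decomposition
$\Delta=\sum a_iD_i$, where the $D_i$ are effective $\ZZ$-divisors, possibly
reducible. We put $\rdown{m\Delta}:=\sum\rdown{ma_i}D_i$, and use the same rule
after any base change. A morphism $f:(X,\Delta)\to S$ is {\it locally stable} if
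there is an open subset $j:U\hookrightarrow X$ with the following properties.
\begin{enumerate}
\item $f$ is flat and of finite type, $f|_U$ is Gorenstein, and the $D_i|_U$ are
relative Cartier divisors.
\item $K_{X/S}+\Delta$ is $\RR$-Cartier. That is, it is a real linear
combination of integral divisors $b_0K_{X/S}+\sum b_iD_i$ whose line bundles on
$U$ extend to line bundles on $X$.
\item Each fiber $(X_s,\Delta_s)$ is semi-log-canonical (slc), and
$X_s\setminus U$ has codimension $\geq 2$ in $X_s$.
\end{enumerate}
In particular, the fibers are reduced and $S_2$. Their codimension 1 singular
points are nodes, and these do not lie on $\supp\Delta$. By definition,
$$
\omega_{X/S}^{[m]}\bigl(\rdown{m\Delta}-D\bigr)=j_*\cL,\qtq{where}
\cL:=\omega_{U/S}^{\otimes m}\bigl((\rdown{m\Delta}-D)|_U\bigr).
\eqno{(\ref{ls.defn}.4)}
$$
This sheaf {\it commutes with base change} if the natural map
$(j_*\cL)_T\to (j_T)_*\cL_T$ is an isomorphism for every $T\to S$.

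If $S$ is a smooth curve and $H$ is a closed fiber, then $(X,H+\Delta)$ is slc.
This is the other usual definition of local stability. It follows from ours by
inversion of adjunction \cite{Kaw07}; see \cite[Sec.2.1]{Kol23}. If, in
addition, the generic fiber is normal, then $X$ is normal by Serre's criterion.
\end{defn}

First we replace $j_*\cL$ by a cokernel, whose formation always commutes with
base change.

\begin{lem}\label{coker.lem}
In the above setting let $X$ be affine. Choose a coherent extension $\cE$ of
$\cL^{-1}$ to $X$ and a presentation $\cO_X^a\to\cO_X^b\to\cE\to 0$. Let
$\phi:\cO_X^b\to\cO_X^a$ be the transposed map and $\cC$ its cokernel.
\begin{enumerate}
\item If $\cC$ is flat over $S$, then $j_*\cL$ is flat over $S$ and commutes
with base change.
\item If $(0\in S)$ is the spectrum of a DVR and $j_*\cL\to (j_0)_*\cL_0$ is
surjective, then $\cC$ is flat over $S$.
\end{enumerate}
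\end{lem}

Proof. For any $T\to S$, the kernel of $\phi_T$ on $U_T$ is $\cL_T$. Since
$X_T\to T$ is flat with $S_2$ fibers, $(j_T)_*\cO_{U_T}=\cO_{X_T}$. Therefore
$$
(j_T)_*\cL_T=\ker\phi_T.
$$
If $\cC$ is flat, then so are the image and the kernel of $\phi$, and
$0\to\ker\phi\to\cO_X^b\to\cO_X^a\to\cC\to 0$ stays exact after every base
change. This is (1).

For (2), let $t$ be a uniformizer and suppose that $tv=\phi(u)$. Modulo $t$, the
vector $u$ is in $\ker\phi_0$. By assumption we can write $u=u'+tw$ with
$\phi(u')=0$, and then $v=\phi(w)$. So $\cC$ has no $t$-torsion. \qed

\begin{lem}\label{rees.lem}
Let $(R,\fn)$ be a reduced local ring of positive dimension, essentially of
finite type over $\QQ$. Let $R_1,\dots,R_r$ be the local rings of the normalized
blow-up of $\fn$ at the generic points of the exceptional divisor. Let $C$ be a
finite module over a Noetherian $R$-algebra. If $C\otimes_RR_i$ is flat over
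$R_i$ for every $i$, then $C$ is flat over $R$ at all primes lying over $\fn$.
\end{lem}

Proof. The kernel $J_n$ of $R\to\prod_iR_i/\fn^nR_i$ is the integral closure of
$\fn^n$. By a theorem of Rees, there is a $c$ such that $J_{n+c}\subset\fn^n$
for every $n$. See \cite[Chaps.9--10]{HS06} for both facts.

Lift a basis of $C/\fn C$ to elements $e_\alpha\in C$. They generate $C/J_nC$,
since $\fn$ is nilpotent in $R/J_n$. They also give a basis of
$C\otimes_R R_i/\fn^nR_i$, which is a flat module over an Artin local ring
\cite[7.10]{Mat86}. So if $\sum c_\alpha e_\alpha\in J_nC$, then each $c_\alpha$
vanishes in every $R_i/\fn^nR_i$, that is, $c_\alpha\in J_n$. Thus $C/J_nC$ is
free over $R/J_n$. Hence $C/\fn^nC$ is free over $R/\fn^n$ for every $n$, and
the local criterion of flatness \cite[22.3]{Mat86} applies. \qed

\begin{say}[Proposition~\ref{curve.prop} implies Theorems~\ref{main.thm} and
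\ref{D.thm}]\label{red.say}
We may take $X$ and $S$ affine. By (\ref{coker.lem}.1) it is enough to show that
$\cC$ is flat. After localizing, $S=\spec R$ is local and we need flatness only
along the closed fiber.

The ring $R$ is the directed union of the local subrings $R'$ that it dominates
and that are essentially of finite type over $\QQ$. For large $R'$, all our data
descend to $R'$, together with the properties (\ref{ls.defn}.1--2); see
\cite[\S\S8--11]{EGA4}. Every minimal prime of $R'$ lies under a minimal prime
of $R$. So (\ref{ls.defn}.3) holds over the closed point and the generic points
of $\spec R'$, and normality of the generic fibers is also inherited. No other
fibers will be used, so we replace $R$ by $R'$.

If $R$ is a field, there is nothing to prove. Otherwise take the DVRs $R_i$ of
Lemma~\ref{rees.lem}. The two points of $\spec R_i$ map to the closed point and
to a generic point of $S$, so the family over $R_i$ is locally stable. Lifting a
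transcendence basis of its residue field, we see that $R_i$ is the local ring of
a closed point of a smooth curve over a field. The family extends to a locally
stable family over a neighborhood of this point. By Proposition~\ref{curve.prop}
and (\ref{coker.lem}.2), $\cC\otimes_RR_i$ is flat over $R_i$. We conclude by
Lemma~\ref{rees.lem}.

Note that Theorem~\ref{main.thm} uses Proposition~\ref{curve.prop} only for
normal $X$. \qed
\end{say}

\section{Proof of Proposition~\ref{curve.prop}}\label{pf.sec}

We use two standard results. The first is Grothendieck's connectedness theorem
\cite[XIII.2.1]{SGA2}. It is applied to the completion of the local ring, which
is connected in codimension 1 by \cite{Har62}.

\begin{thm}\label{conn.thm}
Let $X$ be an $S_2$ scheme of finite type over a field, $x\in X$ a point of
codimension $\geq 3$, and $t\in\cO_{X,x}$ a non-unit. Then the punctured
spectrum of $\cO_{X,x}/(t)$ is connected. \qed
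\end{thm}

The second is the version of Koll\'ar's torsion-freeness theorem due to Ambro
\cite{Amb03} and Fujino. For smooth $Y$, which is all that
Theorem~\ref{main.thm} needs, see \cite[6.3]{Fuj11}. For reducible $Y$ see
\cite[1.1]{Fuj16}.

\begin{thm}\label{tf.thm}
Let $(Y,\Phi)$ be a simple normal crossing pair over $\CC$, where $\Phi$ has
coefficients in $[0,1]$. Let $p:Y\to X$ be a projective morphism and $M$ a
Cartier divisor such that $M-K_Y-\Phi$ is the pull-back of a $\QQ$-Cartier
divisor. Then each associated point of $R^ip_*\cO_Y(M)$ is the generic point of
the image of a stratum of $(Y,\Phi)$. \qed
\end{thm}

Here the {\it strata} are the irreducible components of $Y$, those of
$\rdown{\Phi}$, and the irreducible components of their intersections.

\begin{say}[Set-up]\label{setup.say}
The claim is local and insensitive to field extensions. So we work over $\CC$,
and assume that $X$ is affine, $H=(t=0)$ and $\omega_{X/S}\cong\omega_X$. We
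choose $K_X$ with no component in the singular locus of $X$. (This is a
condition only if $X$ is not normal.)

We may assume that the $D_i$ are distinct prime divisors. Indeed, a prime
divisor that is repeated in $\sum D_i$ occurs exactly twice, with weight
$\frac12$. If we give it weight 1 instead, and add it to $D$ when $m$ is odd,
then $\rdown{m\Delta}-D$ does not change.

Let $U$ now be the open set where $K_X$ and all the $D_i$ are Cartier. At a
codimension 1 point of $H$, either $H$ and $X$ are smooth, or $H$ has a node,
$X$ is Gorenstein and $\Delta=0$. So $H\setminus U$ has codimension $\geq 2$ in
$H$. From now on we use only this fact, that $H$ is reduced and $S_2$, and that
$(X,H+\Delta)$ is slc.

We may also assume that $\Delta$ is a $\QQ$-divisor. Indeed, consider the
$a'_i\in[\frac12,1]$ such that $\rdown{a'_i}=\rdown{a_i}$,
$\rdown{ma'_i}=\rdown{ma_i}$, the divisor $K_X+\sum a'_iD_i$ is $\RR$-Cartier
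and $(X,H+\sum a'_iD_i)$ is slc. They are the solutions of finitely many linear
equations and inequalities over $\QQ$, so there is a rational solution.
Shrinking $X$, we fix $N>0$ such that $N(K_X+\Delta)$ is a principal
$\ZZ$-divisor.

For $k\in\ZZ$ set
$$
L_k:=k(K_X+\Delta),\quad B_k:=\rdown{L_k}-D\qtq{and}
\Theta_k:=L_k-B_k=\{k\Delta\}+D.
$$
We say that an element of
$$
F_k:=H^0\bigl(H\cap U,\ \cO_U(B_k)|_{H\cap U}\bigr)
$$
{\it lifts} if it comes from $H^0\bigl(X,\cO_X(B_k)\bigr)$. We have to show that
every element of $F_m$ lifts.

Let $s\in F_k$. For $n\geq 1$ we have $nB_k\leq B_{nk}$, so $s^n\in F_{nk}$.
Since $NB_k\leq NL_k$, a trivialization of $\cO_X(NL_k)$ turns $s^N$ into a
regular function on $H\cap U$, hence on $H$. Let $Z(s)\subset H$ be the zero set
of this function.
\end{say}

\begin{lem}\label{cartier.lem}
Let $s\in F_k$. In a neighborhood of $H\setminus Z(s)$, we have $\Theta_k=0$ and
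$L_k$ is Cartier.
\end{lem}

Proof. The function $s^N$ vanishes on $\supp\Theta_k\cap H\cap U$. Since $H$ is
Cartier, $\supp\Theta_k\cap H$ has pure codimension 1 in $H$, so it is contained
in $Z(s)$.

Working near a point of $H\setminus Z(s)$, we may thus assume that $L_k=B_k$,
and that $s^N$ is the restriction of a generator $u$ of $\cO_X(NB_k)$. Let
$$
\pi:X':=\spec_X\textstyle{\bigoplus_{i=0}^{N-1}}\cO_X(-iB_k)\to X
$$
be the $\mu_N$-cover given by the $N$th roots of $u$. Then $X'$ is $S_2$, and
$\pi^{-1}(H\cap U)$ is the disjoint union of the graphs of the sections
$\zeta s$ for $\zeta\in\mu_N$. The closures $H_\zeta$ of these graphs cover the
Cartier divisor $\pi^{-1}(H)$. They can meet only over $H\setminus U$, which has
codimension $\geq 3$ in $X$. A generic point of the set where they meet would
contradict Theorem~\ref{conn.thm}, so they are disjoint. Therefore $\mu_N$ acts
freely along $\pi^{-1}(H)$. So $\pi$ is \'etale there, and $\cO_X(-B_k)$ is
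locally free along $H$. \qed

\begin{lem}\label{power.lem}
Let $s\in F_k$. Then $s^n$ lifts for every $n\gg 1$.
\end{lem}

Proof. Extend the function $s^N$ to a function $h$ on $X$, and fix
$1\leq r\leq N$. Since $B_{(r+qN)k}=B_{rk}+qNL_k$, our trivialization identifies
$s^{r+qN}$ with $h^qs^r\in F_{rk}$. By Lemma~\ref{cartier.lem}, $B_{rk}$ is
Cartier along $H\cap(h\neq 0)$. As $H$ is $S_2$ and $X$ is affine, the map
$H^0\bigl(X,\cO_X(B_{rk})\bigr)\to F_{rk}$ becomes surjective after inverting
$h$. So $h^qs^r$ is in its image for every $q\gg 1$. \qed
\medskip

The next lemma is the main step.

\begin{lem}\label{root.lem}
Let $s\in F_k$. If $s^2$ lifts, then so does $s$.
\end{lem}

Proof. Here we assume that $X$ is normal; the other cases are in
Section~\ref{slc.sec}. We may take $X$ irreducible and $s\neq 0$. Write
$L,B,\Theta$ for $L_k,B_k,\Theta_k$. Let
$\sigma\in H^0\bigl(X,\cO_X(B_{2k})\bigr)$ be a lift of $s^2$, let $(\sigma)$ be
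its divisor as a rational function, and set
$$
G:=L+\tfrac12(\sigma).
$$
Since $(\sigma)\geq -B_{2k}\geq -2L$, this is an effective $\QQ$-Cartier
divisor. The section $\sigma^N$ of $\cO_X(2NL)$ has divisor $2NG$ and restricts
to $s^{2N}$, hence
$$
H\cap\supp G=Z(s).
\eqno{(\ref{root.lem}.1)}
$$
Moreover,
$2(\Theta-G)=-2B-(\sigma)\leq B_{2k}-2B=\rdown{2L}-2\rdown{L}+D$,
and the last divisor is reduced. Thus
$$
\mbox{every coefficient of $\Theta-G$ is at most $\tfrac12$.}
\eqno{(\ref{root.lem}.2)}
$$

Take a projective log resolution $p:Y\to X$ such that the exceptional set and
the preimages of the supports of $H,\Delta,K_X$ and $(\sigma)$ form a simple
normal crossing divisor $\Sigma$. Write
$$
K_Y+\Gamma=p^*(K_X+H+\Delta).
$$
The coefficients of $\Gamma$ are at most 1. For a rational $0<\epsilon\ll 1$ set
$$
A:=p^*\bigl(L-(1-\epsilon)G\bigr)=\epsilon\, p^*G-\tfrac12(p^*\sigma).
$$
By the second expression, no component of $p^*G$ has an integer coefficient in
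$A$.

Consider the prime divisors that have coefficient 1 in $\Gamma$ and an integer
coefficient in $A$. Let $V$ be the sum of those contained in $p^{-1}(H)$, let
$W$ be the sum of the others, and put
$$
M:=\rup{A-\Gamma}+V+W.
$$
Then $M\geq\rdown{A}$, with equality along every prime divisor that has
coefficient 1 in $\Gamma$. We pull $s$ back to $V$, extend it to $Y$, and push
it down to $X$.
\medskip

{\it Step 1: $p^*s$ defines a section of $\cO_Y(M)|_V$.}
The open set $V^0:=V\setminus\supp p^*G$ is dense in $V$, and it maps to
$H\setminus Z(s)$ by (\ref{root.lem}.1). Along $H\setminus Z(s)$ the divisor
$L=B$ is Cartier by Lemma~\ref{cartier.lem}, and $s$ is a regular section of
$\cO_X(L)|_H$ there since $H$ is $S_2$. Near $V^0$ we have $A=p^*L$. So $p^*s$
is a section of $\cO_Y(\rdown{A})|_{V^0}$, and its square is the restriction of
$p^*\sigma$.

As a rational section of $\cO_Y(2\rdown{A})$, the function $p^*\sigma$ has
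divisor
$$
(p^*\sigma)+2\rdown{A}=2\epsilon\, p^*G-2\{A\}.
$$
Its coefficients are all $>-2$, and they are $0$ along $V$. A generic point of
$V\setminus V^0$ lies on exactly two components of $\Sigma$, one in $V$ and one
in $p^*G$, and these meet transversally. So the order of $p^*s$ at this point is
an integer $>-1$, and $p^*s$ has no pole there. Since $V$ is $S_2$, we get a
section of $\cO_Y(\rdown{A})|_V\subset\cO_Y(M)|_V$.
\medskip

{\it Step 2: it extends to a section $\tilde s$ of $\cO_Y(M)$.}
Set $\Phi:=W+\{\Gamma-A\}$. Its coefficients are in $[0,1]$, we have
$\rdown{\Phi}=W$, and
$$
(M-V)-K_Y-\Phi=A-p^*(K_X+H+\Delta)
$$
is a pull-back. The divisors $W$ and $p^{-1}(H)$ are both contained in $\Sigma$
and have no common component. So no stratum of $(Y,\Phi)$ lies in $p^{-1}(H)$.
By Theorem~\ref{tf.thm}, multiplication by $t$ is injective on
$H^1\bigl(Y,\cO_Y(M-V)\bigr)$. On the other hand $t$ vanishes on $V$. Hence the
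connecting map
$$
H^0\bigl(V,\cO_Y(M)|_V\bigr)\to H^1\bigl(Y,\cO_Y(M-V)\bigr)
$$
is zero, as needed.
\medskip

{\it Step 3: $\tilde s$ is a section of $\cO_X(B)$ that lifts $s$.}
Let $P\subset X$ be a prime divisor, and let $a,\theta,g$ be its coefficients in
$H+\Delta$, $\Theta$ and $G$. Its coefficient in $p_*A-B$ is
$\eta:=\theta-(1-\epsilon)g$. So its coefficient in $p_*M-B$ is
$$
\rup{\eta-a}\quad\mbox{if $a<1$,}\qtq{and}\rdown{\eta}\quad\mbox{if $a=1$.}
$$
If $a\in\{0,\frac12\}$, then $\eta\leq\theta=\{ka\}\leq a$. Otherwise
$a>\frac12$, and (\ref{root.lem}.2) gives $\eta\leq\frac12+\epsilon g<a$, since
$\epsilon$ is small. Thus $p_*M\leq B$, and $\tilde s$ is a section of
$\cO_X(B)$.

Finally let $P$ be a component of $H$, so $a=1$ and $\theta=0$. If $g=0$, then
the birational transform of $P$ is a component of $V$, and $\tilde s$ restricts
to $s$ at the generic point of $P$. If $g>0$, then $\rdown{\eta}<0$. In this
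case $\tilde s$ vanishes along $P$, and so does $s$ by (\ref{root.lem}.1). Since
$H$ is reduced, $\tilde s$ lifts $s$. \qed

\begin{say}[End of the proof]
Let $s\in F_m$. By Lemma~\ref{power.lem}, $s^{2^n}$ lifts for some $n$. Applying
Lemma~\ref{root.lem} $n$ times shows that $s$ lifts. This proves
Proposition~\ref{curve.prop} for normal $X$, and hence Theorem~\ref{main.thm}.
\qed
\end{say}

\section{Non-normal generic fibers}\label{slc.sec}

Normality was used only in the proof of Lemma~\ref{root.lem}. To obtain
Proposition~\ref{curve.prop} and Theorem~\ref{D.thm} in general, we have to
choose $\sigma$ and $p$ with more care.

\begin{say}[Proof of Lemma~\ref{root.lem} for slc pairs]
Consider the generic points of $X$ and its codimension 1 singular points. They
are finite in number, and none of them lies on $H$. Choose a section $\tau$ of
$\cO_X(B_{2k})$ that vanishes at none of them, and replace $\sigma$ by
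$\sigma+ct\tau$ for a general $c\in\CC$. Then $\sigma$ still lifts $s^2$, and it
is a unit at all these points. We define $G$ as before, and
(\ref{root.lem}.1--2) hold.

By \cite[5.23]{Kol13}, there is a finite double cover $\tilde X\to X$, \'etale
in codimension 1, such that $\tilde X$ is $S_2$ and its irreducible components
are smooth in codimension 1. The normalization of $\tilde X$ consists of two
copies of the normalization of $X$. Let $\tilde\Sigma\subset\tilde X$ be the
reduced preimage of the supports of $H,\Delta,K_X$ and $(\sigma)$. Then
$(\tilde X,\tilde\Sigma)$ is a simple normal crossing pair in codimension 1.

By the main theorem of \cite{BVP13}, there is a projective birational morphism
$Y\to\tilde X$ that is an isomorphism over the simple normal crossing locus of
$(\tilde X,\tilde\Sigma)$, and such that $(Y,\Sigma)$ is a simple normal
crossing pair. Here $\Sigma$ is the union of the exceptional divisor and the
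birational transform of $\tilde\Sigma$. Thus, in local coordinates on a smooth
ambient variety,
$$
Y=(x_1\cdots x_d=0)\qtq{and}\Sigma=(y_1\cdots y_e=0)|_Y.
$$
Let $p:Y\to X$ be the composite. It is finite and \'etale of degree 2 over an
open set $X^1\subset X$ whose complement has codimension $\geq 2$.

Define $\Gamma,A,V,W,M$ and $\Phi$ by the same formulas. The coefficients of
$\Gamma$ are at most 1, since $(X,H+\Delta)$ is slc. A $\QQ$-Cartier divisor
supported on $\Sigma$ is locally of the form $\sum c_l(y_l=0)$, as one sees by
restricting it to the intersections $(x_i=x_j=0)$. This applies to
$p^*H$, $p^*G$, $\Gamma$ and $A$. Hence $V,W,\rdown{A}$ and $M$ are Cartier,
and $(Y,\Phi)$ is a simple normal crossing pair.

Step 1 is unchanged, because $V$ is reduced and $S_2$, and $Y$ is smooth at the
generic points of $V\setminus V^0$. In Step 2, a stratum is locally defined by
some of the $x_i$ and some of the $y_l$ that belong to $W$. So again no stratum
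lies in $p^{-1}(H)$, and we obtain $\tilde s$. The computation in Step 3 shows
that $M\leq p^*B$ over $X^1$, and that $\tilde s$ restricts to $p^*s$ over the
generic points of $H$. Half the trace of $\tilde s$ is thus a section of
$\cO_X(B)$ over $X^1$. It extends to $X$ since $\cO_X(B)$ is $S_2$, and it lifts
$s$. \qed
\end{say}

\section{An example}\label{ex.sec}

The bound on the coefficients is essential only in Step 3. Without it,
Lemma~\ref{root.lem} fails.

\begin{exmp}
Let $X$ be the affine cone over a smooth quadric surface, and $H$ a general
hyperplane section through the vertex. Take general planes $P_1,P_2,P_3$ in one
ruling and $P'$ in the other. Set $\Delta:=\frac13(P_1+P_2+P_3)+P'$ and $D:=0$.
Blowing up the vertex shows that $(X,H+\Delta)$ is lc. Since $K_X\sim 0$ and
$P_i+P'\sim 0$, we have
$$
B_2\sim 2P'\qtq{and}B_4\sim -P_1.
$$
The sheaf $\cO_X(-P_1)$ is Cohen--Macaulay, so every element of $F_4$ lifts. On
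the other hand, $2P'|_H$ is principal, so $F_2$ is generated by one element $s$.
If $s$ lifted, then $2P'$ would be Cartier by Nakayama's lemma, and it is not.
So $s^2$ lifts but $s$ does not.
\end{exmp}

\begin{thebibliography}{Kol18b}

\bibitem[Ale08]{Ale08} V.~Alexeev, \emph{Limits of stable pairs}, Pure Appl.
Math. Q. \textbf{4} (2008), 767--783.

\bibitem[Amb03]{Amb03} F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst.
Math. \textbf{240} (2003), 214--233.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BVP13]{BVP13} E.~Bierstone and F.~Vera~Pacheco, \emph{Resolution of
singularities of pairs preserving semi-simple normal crossings}, RACSAM
\textbf{107} (2013), 159--188; arXiv:1109.3205.

\bibitem[EGA4]{EGA4} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

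\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal
model program}, Publ. RIMS \textbf{47} (2011), 727--789; arXiv:0909.4445.

\bibitem[Fuj16]{Fuj16} O.~Fujino, \emph{Vanishing theorems}, Adv. Stud. Pure
Math. \textbf{70} (2016), 299--321; arXiv:1202.4200.

\bibitem[Har62]{Har62} R.~Hartshorne, \emph{Complete intersections and
connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[HS06]{HS06} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals,
rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem[HX13]{HX13} C.~D.~Hacon and C.~Xu, \emph{Existence of log canonical
closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kaw07]{Kaw07} M.~Kawakita, \emph{Inversion of adjunction on log
canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

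\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem[Kol11]{Kol11} J.~Koll\'ar, \emph{A local version of the
Kawamata--Viehweg vanishing theorem}, Pure Appl. Math. Q. \textbf{7} (2011),
1477--1494.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model
program}, with the collaboration of S.~Kov\'acs, Cambridge Univ. Press, 2013.

\bibitem[Kol14]{Kol14} J.~Koll\'ar, \emph{Semi-normal log centres and
deformations of pairs}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 191--199;
arXiv:1103.0528.

\bibitem[Kol18a]{Kol18a} J.~Koll\'ar, \emph{Log-plurigenera in stable families},
arXiv:1801.05414.

\bibitem[Kol18b]{Kol18b} J.~Koll\'ar, \emph{Log-plurigenera in stable families
of surfaces}, arXiv:1803.08487.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general
type}, with the collaboration of K.~Altmann and S.~Kov\'acs, Cambridge Univ.
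Press, 2023.

\bibitem[LN18]{LN18} Y.~Lee and N.~Nakayama, \emph{Grothendieck duality and
$\QQ$-Gorenstein morphisms}, Publ. RIMS \textbf{54} (2018), 517--648;
arXiv:1612.01690.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
Univ. Press, 1986.

\bibitem[Pau07]{Pau07} M.~P\u{a}un, \emph{Siu's invariance of plurigenera: a
one-tower proof}, J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland,
1968.

\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent.
Math. \textbf{134} (1998), 661--673.

\end{thebibliography}

\end{document}
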